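\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\DPPP}{\mathrm{DPPP}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\Lim}{\mathrm{Lim}}

\begin{document}

\title[Reducible BBM with any number of types]{The maximum of reducible branching Brownian motion\\ with any number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching Brownian motion with $d$ types, each having its own diffusion coefficient and branching rate, in which a particle of type $j$ produces particles of types $j$ and $j+1$. For $d=2$ the phase diagram of the maximum was found by Belloum and Mallein and completed by Belloum and by Ma and Ren.

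For every $d$ and every choice of the parameters, we give an explicit centering of the maximum and prove that the extremal process converges to a randomly shifted decorated Poisson point process. Two phenomena appear as soon as $d\ge 3$: the logarithmic corrections created by different groups of types add up, and at certain parameters the centering contains a $\log\log t$ term.
\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) is the reference model for the extreme values of log-correlated fields. Its maximum grows linearly with a logarithmic delay \cite{Bramson83}, and the particles near the maximum converge to a decorated Poisson point process \cite{ABBS13,ABK13}. The picture is the same for irreducible multi-type BBM with a common diffusion coefficient \cite{HRS23}.

Reducible systems behave differently. Biggins \cite{Biggins12} computed the speed of reducible branching random walks with any number of types, and showed that it can exceed the speed of every single type. This is called \emph{anomalous spreading}; see \cite{Holzer14} for the corresponding F-KPP systems. For BBM with two types, the logarithmic correction and the extremal process were obtained by Belloum and Mallein \cite{BM21} inside the three phases, by Belloum \cite{Belloum22} at the triple point, and by Ma and Ren \cite{MR23} on the phase boundaries. Later work on two types treats parameters depending on the time horizon \cite{MR24}, large deviations \cite{He24} and local competition \cite{Belloum26}.

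For three or more types, the only result beyond the speed that we know of is due to Stavrianidi \cite{Stav26}. It gives the convergence of the centered maximum when all types have the same diffusion coefficient and the same branching rate. In this article we treat any number of types with arbitrary parameters, including all boundary cases.

\subsection{Standard branching Brownian motion}

Let $\mu$ be a random measure on $\R$ and $\mathfrak D$ the law of a point process. Given $\mu$, take a Poisson point process $(x_i)$ of intensity $\mu$, and replace each $x_i$ by an independent sample of $\mathfrak D$ translated by $x_i$. The result is denoted by $\DPPP(\mu,\mathfrak D)$.

Let $(\mathsf X_u(t))$ be a binary BBM with unit branching rate and unit diffusion coefficient, and let $\mathsf Z_\infty$ be the limit of its derivative martingale \cite{LS87}. By \cite{ABBS13,ABK13}, there is $C_\star>0$ such that
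\begin{equation}\label{eq-standard}
\sum_u\delta_{\mathsf X_u(t)-\sqrt2t+\frac{3}{2\sqrt2}\log t}\ \Longrightarrow\ \DPPP\big(\sqrt2C_\star\mathsf Z_\infty e^{-\sqrt2x}\dif x,\mathfrak D^{\sqrt2}\big).
\end{equation}
Point processes always converge in law for the vague topology. For $\varrho\ge\sqrt2$, $\mathfrak D^\varrho$ is the limiting law of the BBM seen from its maximum, conditioned on the maximum exceeding $\varrho t$; see \cite[Section 1.1]{MR23}.

\subsection{Reducible branching Brownian motion with $d$ types}

A particle of type $j\in\{1,\dots,d\}$ moves as a Brownian motion with diffusion coefficient $\sigma_j^2>0$ and splits into two particles of type $j$ at rate $\beta_j>0$. If $j<d$, it also gives birth to particles of type $j+1$ at rate $\alpha_j>0$. We put $\alpha_d=0$. The process starts from one particle of type $1$ at the origin. We write $N^j_t$ for the set of particles of type $j$ at time $t$, and $X_u(t)$ for their positions.

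Let $\kappa_j(\lambda)=\beta_j+\sigma_j^2\lambda^2/2$. For $v\ge\max_j\sigma_j\sqrt{2\beta_j}$, the equation $\kappa_j(\lambda)=v\lambda$ has roots $0<a_j\le b_j$. As $v$ increases, $a_j$ decreases to $0$ and $b_j$ increases to $\infty$. From now on, $v$ is the smallest value in this range for which
\begin{equation}\label{eq-speed}
a_i\le b_j\qquad\text{for all } i\le j.
\end{equation}
This is a form of the speed found in \cite{Biggins12}.

Call $\lambda$ a \emph{critical exponent} if $a_i=\lambda=b_j$ for some $i\le j$. There is at least one, by minimality of $v$. The \emph{block} of $\lambda$ is the interval of types $[p,q]$, where
\[
p=\min\{i:a_i=\lambda\},\qquad q=\max\{j:b_j=\lambda\}.
\]
Let $\lambda_1<\dots<\lambda_n$ be the critical exponents and $[p_k,q_k]$ their blocks. Put $\underline b_j=\min_{i\ge j}b_i$ and $\underline b_{d+1}=\infty$. It follows directly from \eqref{eq-speed} that $q_k<p_{k+1}$, that every block satisfies
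\begin{equation}\label{eq-block}
a_j\le\lambda\le b_j\quad(p\le j\le q),\qquad \underline b_p=\underline b_q=\lambda<\underline b_{q+1},
\end{equation}
and that $a_j<\underline b_j$ if $j$ lies in no block.

For a type $j$ in the block of $\lambda$, set
\[
\mu_j=v-\sigma_j^2\lambda,\qquad \chi_j=v\lambda-\kappa_j(\lambda)\ge0 .
\]
Then $\chi_p=\chi_q=0$ and $\mu_p\ge0\ge\mu_q$.

\begin{definition}\label{def-order}
The \emph{word} of a block is the sequence of signs ($+$, $0$ or $-$) of the $\mu_j$, where $j$ runs in increasing order through the types of the block with $\chi_j=0$. Let
\begin{align*}
\mathsf n_{1/2}&=\#\{\text{letters $+$ or $0$ with a later $-$ or $0$}\}+\#\{\text{letters $-$ or $0$ with an earlier $+$ or $0$}\},\\
\mathsf n_{1}&=\#\{\text{letters $+$ with a later $-$}\}+\#\{\text{letters $-$ with an earlier $+$}\}.
\end{align*}
The \emph{order} of the block is $\rho=\frac12(\mathsf n_{1/2}-1)_++\frac12(\mathsf n_1-1)_+$.
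\end{definition}

A block is \emph{simple} if $p=q$; then its word is $0$ and $\rho=0$. Otherwise it is \emph{composite}, and $\rho\ge\frac12$.

\subsection{Main results}

Let $\rho_k$ be the order of the $k$-th block. Let $\bar\lambda$ be the largest exponent of a composite block. If there is none, put $\bar\lambda=0$ and $1/\bar\lambda=\infty$. Define
\begin{equation}\label{eq-mt}
m_t=vt+\bigg(\sum_{k=1}^n\frac{\rho_k}{\lambda_k}-\min\Big\{\frac1{\bar\lambda},\frac3{2\lambda_n}\Big\}\bigg)\log t+1_{\{3\bar\lambda=2\lambda_n\}}\frac{3}{2\lambda_n}\log\log t .
\end{equation}
Put $\lambda_*=\bar\lambda$ if $3\bar\lambda>2\lambda_n$, and $\lambda_*=\lambda_n$ otherwise. Fix a set of types $\mathcal J$ containing $d$, for instance $\{d\}$ or $\{1,\dots,d\}$, and let
\[
\mathcal E_t=\sum_{j\in\mathcal J}\sum_{u\in N_t^j}\delta_{X_u(t)-m_t}.
\]

\begin{theorem}[All parameters]\label{thm-main}
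For every $d\ge1$ and all $(\alpha_j,\beta_j,\sigma_j)$, there are a random variable $Z\in(0,\infty)$ and a law $\mathfrak D$ of a point process with maximum $0$ such that
\[
(\mathcal E_t,\max\mathcal E_t)\Longrightarrow(\mathcal E,\max\mathcal E),\qquad \mathcal E=\DPPP\big(\lambda_*Ze^{-\lambda_*x}\dif x,\mathfrak D\big).
\]
In particular, $\mathbb P(\max\mathcal E_t\le x)\to\E\exp(-Ze^{-\lambda_*x})$.
\end{theorem}

To describe the limit, start the process from one particle of type $j$ at the origin. If $j=p_k$, let $\mathcal W_k$ be the almost sure limit of
\[
\sum_{u\in N_t^j}e^{\lambda_k(X_u(t)-vt)}\ \text{ if }\mu_j>0,\qquad \sum_{u\in N_t^j}(vt-X_u(t))e^{\lambda_k(X_u(t)-vt)}\ \text{ if }\mu_j=0 .
\]
If $j<d$ and $Z'$ is a positive random variable, let $\mathcal B_jZ'=\sum_ie^{\lambda_*(x_i-vs_i)}Z'_i$. Here $(s_i,x_i)$ are the times and places at which particles of type $j$ give birth to particles of type $j+1$, and the $Z_i'$ are independent copies of $Z'$, independent of the process.

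\begin{theorem}[Description of the limit]\label{thm-limit}
Let $k_*$ be the index with $\lambda_{k_*}=\lambda_*$.
\begin{enumerate}[(i)]
\item $Z$ is distributed as a constant multiple of $Z_1$, defined as follows. First, $Z_{p_{k_*}}=\mathcal W_{k_*}$. For a composite block $k<k_*$, $Z_{p_k}=\mathcal W_k^{\lambda_*/\lambda_k}\mathsf S_k$, where $\mathsf S_k$ is an independent positive stable variable of index $\lambda_k/\lambda_*$. For $j<p_{k_*}$ in no composite block, $Z_j=\mathcal B_jZ_{j+1}$.
\item If $q_{k_*}=d$, then $\mathfrak D$ is $\mathfrak D^\varrho$ dilated by $\sigma_d/\sqrt{\beta_d}$, where $\varrho=\lambda_*\sigma_d/\sqrt{\beta_d}$.
\item If $\beta_j=\sigma_j=1$ for all $j$ and $\alpha_j=\alpha$ for $j<d$, then $m_t=\sqrt2t+\frac{2d-5}{2\sqrt2}\log t$, $Z=\frac{\alpha^{d-1}}{(d-1)!}C_\star\mathsf Z_\infty$ and $\mathfrak D=\mathfrak D^{\sqrt2}$.
\end{enumerate}
\end{theorem}

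Part (iii) is Conjecture 1.2 of \cite{Belloum22}. Its centering and its constant were already obtained in \cite{Stav26}. When $q_{k_*}<d$, we determine $\mathfrak D$ only through the Laplace exponent \eqref{eq-Gamma}.

\begin{remark}
For $d=2$, formula \eqref{eq-mt} gives the seven known regimes, named here as in \cite{MR23}.
\[
\begin{array}{l|l|l|l}
\text{regime}&\text{blocks}&\text{words}&(m_t-vt)/\log t\\ \hline
\mathscr C_I\ ;\ \mathscr C_{II}&\{1\}\ ;\ \{2\}&0&-3/(2\lambda_1)\\
\mathscr B_{I,II}&\{1\}\text{ and }\{2\}&0\text{ and }0&-3/(2\lambda_2)\\
\mathscr B_{II,III}\ ;\ \mathscr B_{I,III}\ ;\ (1,1)&\{1,2\}&{+}0\ ;\ 0{-}\ ;\ 00&-1/(2\lambda_1)\\
\mathscr C_{III}&\{1,2\}&{+}{-}&0
\end{array}
\]
The double jump of Ma and Ren is the passage from the word $0$ to ${+}0$ or $0{-}$, and then to ${+}{-}$.
\end{remark}

\begin{remark}
Let $d=3$, let types $1$ and $2$ be standard, and let $\beta_3=\sigma_3^{-2}=b>1$. The blocks are $\{1,2\}$ and $\{3\}$, with exponents $\sqrt2$ and $\sqrt2b$. Hence
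\[
m_t-\sqrt2t=\begin{cases}
-\frac1{2\sqrt2}\log t,&1<b<\frac32,\\[2pt]
-\frac1{2\sqrt2}\log t+\frac1{\sqrt2}\log\log t,&b=\frac32,\\[2pt]
\frac1{2\sqrt2}\big(1-\frac3b\big)\log t,&b>\frac32 .
\end{cases}
\]
At this transition the coefficient of $\log t$ does not jump, but a third term appears.
\end{remark}

\begin{remark}
Suppose that births between types follow an arbitrary finite acyclic graph. For each directed path $\pi$ from the initial type, the particles whose ancestral types form an initial segment of $\pi$ are a process of the above kind. So the maximum is $\max_\pi m_t^\pi+O_{\mathbb P}(1)$. We do not claim convergence in law in that generality.
\end{remark}

\noindent\emph{Notation convention.}
Let $\mathcal T$ be the set of bounded continuous functions $\varphi\ge0$, $\varphi\not\equiv0$, that vanish on a left half-line. The positive constants $c,C,K,\varepsilon$ may change from line to line. We write $f\lesssim f'$ if $f\le Cf'$, and $f\lessapprox f'$ if $f\le C(\log t)^Kf'$ for all large $t$. These implicit constants may depend on the parameters and on $\varphi$. A term $O(t^{-\infty})$ is $O(t^{-K})$ for every $K$. Throughout, $R=(\log t)^2$.

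\subsection{Heuristics}

Follow the distance from the line $s\mapsto vs$ down to the ancestor of an extremal particle. Inside a block, it is a Brownian motion with drift $\mu_j$ while the type is $j$, and time spent in type $j$ is penalized at rate $\chi_j$. The ancestor crosses the block in one excursion away from the line. Excursions of length $s$ have total weight of order $s^\gamma$, where
\begin{equation}\label{eq-gamma}
\gamma=\rho-1\ \text{ for a composite block},\qquad\gamma=-\tfrac32\ \text{ for a simple block}.
\end{equation}
Suppose that the types after the block gain $L(s)$ over the line in time $s$. Summing over the length of the excursion suggests that, with the block included, the gain $L^+$ satisfies
\[
e^{\lambda L^+(t)}\approx\int_0^t(1+t-s)^\gamma e^{\lambda L(s)}\dif s .
\]
Iterating from the last block to the first gives \eqref{eq-mt}. The $\log\log t$ term arises when $e^{\lambda L(s)}\approx1/s$.

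The proof follows this backward recursion. As in \cite{HNRR13,NRR17,Stav26}, we compare the F-KPP system with a linear Dirichlet problem. Paths that return to the line in an intermediate type of a block lose a factor $t^{-1/2}$, so bounds that are sharp only up to powers of $\log t$ suffice to discard them. The nonlinearity therefore has to be studied only for the first and last types of a block.

\section{Preliminary results}

\subsection{Brownian motion estimates}

Under $\bP_y$, let $\xi$ be a Brownian motion started at $y$, with diffusion coefficient $\sigma^2$ and drift $\mu$. Let $\tau$ be its hitting time of $0$. For $y>0$,
\begin{equation}\label{eq-hit}
\bP_y(\tau\in\dif s)=\frac{y}{\sigma\sqrt{2\pi s^3}}e^{-\frac{(y+\mu s)^2}{2\sigma^2s}}\dif s,\qquad\bP_y(\tau<\infty)=e^{-2\mu_+y/\sigma^2}.
\end{equation}

\begin{lemma}\label{lem-BM}
Let $\mu\le0$ and $y\ge 0$. Then $\bP_y(\tau>s)\lesssim y/\sqrt s$ and $\bE_y[\xi_s;\tau>s]\le y$. If $|f(x)|\lesssim e^{-\varepsilon x}$ on $\R_+$, then
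\[
\sup_y\bE_y\int_0^\tau|f(\xi_s)|\dif s\le\frac2{\sigma^2}\int_0^\infty x|f(x)|\dif x,\qquad\inf_y\bE_ye^{-\int_0^\tau|f(\xi_s)|\dif s}>0,
\]
and $\bE_y\int_0^\tau f(\xi_s)\dif s$ converges as $y\to\infty$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq-hit} and optional stopping. The Green function of $\xi$ killed at $0$ satisfies $\mathcal G(y,x)\le\mathcal G(x,x)\le2x/\sigma^2$, and $\mathcal G(y,x)=\mathcal G(x,x)$ for $y\ge x$. The rest follows from this, Jensen's inequality and dominated convergence.
\end{proof}

\subsection{Branching Brownian motion estimates}

Start from one particle of type $j$ at the origin, with law $\mathbb P_j$. Put $Y_u(s)=X_u(s)-vs$ and $W_s(\nu)=\sum_{u\in N_s^j}e^{\nu Y_u(s)}$, so that $\E_jW_s(\nu)=e^{(\kappa_j(\nu)-v\nu)s}$.

\begin{lemma}\label{lem-BBM}
Suppose that $\kappa_j(\lambda)=v\lambda$, and let $\xi$ have parameters $\sigma_j^2$ and $\mu=v-\sigma_j^2\lambda$.
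\begin{enumerate}[(i)]
\item For $f\ge0$, $\ \E_j\sum_{u\in N_s^j}e^{\lambda Y_u(s)}f(y-Y_u(r),r\le s)=\bE_yf(\xi_r,r\le s)$.
\item $\mathbb P_j(\exists s,\ u\in N_s^j:Y_u(s)\ge y)\le e^{-\lambda y}$.
\item Almost surely, $W_s(\lambda)$ has a finite limit, which is positive if $\mu>0$ and zero if $\mu\le0$. If $\mu=0$, then $-\sum_{u\in N^j_s}Y_u(s)e^{\lambda Y_u(s)}$ has a limit in $(0,\infty)$.
\item If $\mu=0$, then $(\sqrt s\,W_s(\lambda))_{s\ge1}$ is tight. If $\mu\ge0$, then $\max_{u\in N^j_s}Y_u(s)\to-\infty$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the many-to-one formula combined with Girsanov's theorem, and (ii) is the maximal inequality for $W_s(\lambda)$. Part (iii) is classical \cite{Kyprianou04,LS87}. For (iv), the expectation of $W_s(\lambda)$ off the event in (ii) is at most $\bP_y(\tau>s)\lesssim y/\sqrt s$. The last claim holds because $W_s(\nu)\to0$ in probability, with $\nu=\lambda$ if $\mu=0$ and $\nu\in(a_j,b_j)$ if $\mu>0$.
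\end{proof}

We also use the following result, which is \cite[Corollary 3.2]{Maillard13} after a change of scale.

\begin{lemma}\label{lem-stable}
Let $\Pi$ be a point process on $\R$, not almost surely empty, with Laplace functional $e^{-\Gamma}$. Suppose that $\Gamma(\varphi(\cdot+x))=e^{\lambda x}\Gamma(\varphi)$ for all $x\in\R$ and $\varphi\in C_c^+(\R)$, where $\lambda>0$. Then $\Pi=\DPPP(ce^{-\lambda x}\dif x,\mathfrak D)$ for a unique $c>0$ and a unique decoration law $\mathfrak D$ with maximum $0$.
\end{lemma}

\subsection{Laplace functionals}

For $\varphi\in\mathcal T$, put $F_{d+1}=0$ and
\[
F_j(t,y)=1-\E_j\exp\Big(-\sum_{i\in\mathcal J}\sum_{u\in N^i_t}\varphi(Y_u(t)-y)\Big).
\]
Note that $F_j(0,\cdot)$ vanishes on a right half-line. Given the particles of type $j$, their children of type $j+1$ form a Poisson process. As in \cite[Corollary 4.3]{BM21}, this gives, for $0\le r\le t$,
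\begin{equation}\label{eq-Poisson}
1-F_j(t,y)=\E_j\bigg[e^{-\alpha_j\int_0^r\sum_{u\in N_s^j}F_{j+1}(t-s,y-Y_u(s))\dif s}\prod_{u\in N_r^j}\big(1-F_j(t-r,y-Y_u(r))\big)\bigg].
\end{equation}
We often combine this with $1-e^{-x}\prod_i(1-x_i)\le x+\sum_ix_i$. Decomposing at the first branching event shows that the $F_j$ are classical solutions of the F-KPP system
\begin{equation}\label{eq-KPP}
\partial_tF_j=\tfrac12\sigma_j^2\partial_y^2F_j+v\partial_yF_j+(1-F_j)w_j,\qquad w_j:=\beta_jF_j+\alpha_jF_{j+1}.
\end{equation}

\subsection{First passage through a block}\label{sec-passage}

Fix a block $[p,q]$ with exponent $\lambda$ and order $\rho$. Under $\bP_{i,y}$, let $J$ be the Markov chain on $[p,q]$ that starts at $i$ and jumps from $j<q$ to $j+1$ at rate $\alpha_j$. Let $\xi$ start at $y$ and move with parameters $(\sigma_j^2,\mu_j)$ while $J=j$. Again $\tau$ is its hitting time of $0$. Put
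\[
A_s=\exp\int_0^s\big(\alpha_{J_r}1_{\{J_r<q\}}-\chi_{J_r}\big)\dif r .
\]
Dropping the $\chi_j$ and integrating over the jump times gives
\begin{equation}\label{eq-A}
\bE_{i,y}\sup_{s\le t}A_s\lesssim(1+t)^d .
\end{equation}

Let $h_j(t,y)=e^{\lambda y}F_j(t,y)$ for $p\le j\le q+1$. By \eqref{eq-KPP}, for $p\le j\le q$,
\begin{equation}\label{eq-h}
\partial_th_j=\tfrac12\sigma_j^2\partial_y^2h_j+\mu_j\partial_yh_j-\chi_jh_j+\alpha_jh_{j+1}-w_jh_j .
\end{equation}
By \eqref{eq-Poisson} with $r=t$ and backward induction on $j$, every $e^{\lambda y}F_j(t,y)$ is bounded on bounded time intervals. So the Feynman--Kac formula holds at every stopping time $\zeta\le t$:
\begin{equation}\label{eq-FK}
h_i(t,y)=\bE_{i,y}\Big[A_\zeta\Delta_\zeta h_{J_\zeta}(t-\zeta,\xi_\zeta)+\alpha_q\int_0^\zeta A_s\Delta_s1_{\{J_s=q\}}h_{q+1}(t-s,\xi_s)\dif s\Big],
\end{equation}
where $\Delta_s=\exp(-\int_0^sw_{J_r}(t-r,\xi_r)\dif r)\le1$.

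The next proposition is proved in Section \ref{sec-kernel}. Let $H(y)=y$ if $\mu_p=0$, and $H(y)=1-e^{-2\mu_py/\sigma_p^2}$ if $\mu_p>0$.

\begin{proposition}\label{prop-kernel}
For $y\ge1$ and $p\le i\le j\le q$, the measure $\bE_{i,y}[A_\tau;J_\tau=j,\tau\in\dif s]$ has a density $P_{ij}(y,s)$. There are numbers $\rho_{ij}\ge0$, with $\rho_{jj}=0$ and $\rho_{pq}=\rho$, such that for $y\ge1$ and $s\ge0$,
\begin{equation}\label{eq-P-upper}
P_{ij}(y,s)\lesssim y^K(1+s)^{\rho_{ij}-1}.
\end{equation}
If $p<q$, then
\begin{equation}\label{eq-gap}
\rho_{p+1,q}\le\rho-\tfrac12,\qquad\rho_{pj}+\rho_{jq}\le\rho-\tfrac12\quad(p<j<q),
\end{equation}
and there is $c_0>0$ such that, for $y\ge1$ and $s\ge0$,
\begin{equation}\label{eq-P-sharp}
P_{pq}(y,s)=c_0H(y)(1+s)^{\rho-1}+O\big(y^K(1+s)^{\rho-3/2}\big).
\end{equation}
\end{proposition}

Since $\chi_p=\chi_q=0$, the densities $P_{pp}$ and $P_{qq}$ are given by \eqref{eq-hit}. For a simple block we put $c_0=1/(\sigma_q\sqrt{2\pi})$. We shall repeatedly use the bound
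\begin{equation}\label{eq-conv}
\int_0^s(1+r)^{x-1}(1+s-r)^{x'-1}\dif r\lesssim(1+s)^{x+x'-1}\log(e+s)\qquad(x,x'\ge0).
\end{equation}

\section{Backward induction on the types}

A \emph{shift} is a function $L(t)=\ell\log(e+t)+\ell'\log\log(e+t)$ with $\ell\in\R$ and $\ell'\ge0$. It satisfies $|L(t)-L(t-s)|\lesssim\log(e+s)$, and $L(t)-L(t-s)\to0$ as $t\to\infty$, uniformly in $s\le\sqrt t$. Write $\Psi_Z(x)=1-\E e^{-xZ}$. Let $\Gamma:\mathcal T\to(0,\infty)$ be a functional, to be chosen in the proof of Theorem \ref{thm-main}. We propagate two properties, each required for all $\varphi\in\mathcal T$.
\begin{itemize}
\item $\Tail(j,L)$: for each $\nu\in(0,\underline b_j)$, we have $F_j(t,L(t)+y)\lesssim e^{-\nu y}$ for $t\ge0$ and $y\in\R$.
\item $\Lim(j,L,Z)$: $\Tail(j,L)$ holds, $Z$ is a random variable in $(0,\infty)$ not depending on $\varphi$, and as $t\to\infty$,
\[
F_j(t,L(t)+y)\to\Psi_Z\big(\Gamma(\varphi)e^{-\lambda_*y}\big)\quad\text{locally uniformly in }y .
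\]
\end{itemize}
Since $F_j\le1$, it is enough to check $\Tail(j,L)$ for $y\ge0$ and $\nu$ close to $\underline b_j$.

\begin{proposition}\label{prop-outside}
Let $j$ lie in no block. Then $\Tail(j+1,L)$ implies $\Tail(j,L)$, and $\Lim(j+1,L,Z)$ implies $\Lim(j,L,\mathcal B_jZ)$.
\end{proposition}

\begin{proposition}\label{prop-block}
Let $[p,q]$ be a block with exponent $\lambda$, order $\rho$ and martingale limit $\mathcal W$, and let $\gamma$ be as in \eqref{eq-gamma}. Assume $\Tail(q+1,L)$, and put $g=e^{\lambda L}$ and $\eta=\lambda\ell$.
\begin{enumerate}[(i)]
\item Suppose that $\eta<\min\{-1,\gamma\}$. Then
\begin{equation}\label{eq-Gamma}
\Gamma_\lambda(\varphi):=\lim_{y\to\infty}e^{\lambda y}\int_0^\infty F_q(s,y)\dif s
\end{equation}
exists in $(0,\infty)$, and on $C_c^+(\R)$, $e^{-\Gamma_\lambda}$ is the Laplace functional of some $\DPPP(ce^{-\lambda x}\dif x,\mathfrak D)$. With $e^{\lambda L^+(t)}=(e+t)^\gamma$, $\Tail(p,L^+)$ holds and
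\[
F_p(t,L^+(t)+y)\to\Psi_{\mathcal W}\big(c_0\Gamma_\lambda(\varphi)e^{-\lambda y}\big)\quad\text{locally uniformly}.
\]
\item Suppose that $p=q$ and $\eta>-\frac32$. Then $\Tail(q,L)$ holds, and $\Lim(q+1,L,Z)$ implies $\Lim(q,L,\mathcal B_qZ)$.
\item Suppose that $p<q$, $\lambda<\lambda_*$, $\Lim(q+1,L,Z)$ holds, and either $\eta>-1$ or $g(t)=(e+t)^{-1}$. Put $e^{\lambda L^+(t)}=(e+t)^\rho g(t)$ in the first case, and $e^{\lambda L^+(t)}=(e+t)^{\rho-1}\log(e+t)$ in the second. Then $\Lim(p,L^+,c\,\mathcal W^{\lambda_*/\lambda}\mathsf S)$ holds, where $c>0$ and $\mathsf S$ is an independent positive stable variable of index $\lambda/\lambda_*$.
\end{enumerate}
\end{proposition}

We first deduce the theorems. Proposition \ref{prop-outside} is proved at the end of this section, and Proposition \ref{prop-block} in Sections \ref{sec-last} and \ref{sec-first}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
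Since $F_{d+1}=0$, $\Tail(d+1,L)$ holds with $L(t)=-\frac2{\lambda_n}\log(e+t)$. We go down through the types, using Proposition \ref{prop-outside} outside the blocks. At block $n$ we have $\eta=-2$, so Proposition \ref{prop-block}(i) applies. It gives $\ell=-3/(2\lambda_n)$ if this block is simple, and $\ell=(\rho_n-1)/\lambda_n$ otherwise. No step decreases $\ell$. Hence every earlier simple block has $\eta\ge-3\lambda/(2\lambda_n)>-\frac32$, and by (ii) it leaves the shift unchanged.

Suppose that $0<\bar\lambda<\lambda_n$. We reach the block of $\bar\lambda$, of order $\rho$ say, with $\eta=-3\bar\lambda/(2\lambda_n)$ and $\ell'=0$. If $\eta<-1$, that is if $\lambda_*=\bar\lambda$, we apply (i). Otherwise we apply (iii). In all cases the new shift has
\[
\ell=\frac{\rho}{\bar\lambda}-\min\Big\{\frac1{\bar\lambda},\frac3{2\lambda_n}\Big\},\qquad\ell'=\frac1{\bar\lambda}1_{\{3\bar\lambda=2\lambda_n\}} .
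\]
These values are also correct when $\bar\lambda=\lambda_n$. From here on $\ell\ge-1/(2\bar\lambda)$. So each earlier composite block $k$ has $\eta>-\frac12$, and by (iii) it adds $\rho_k/\lambda_k$ to $\ell$.

Part (i) is applied for the last time at block $k_*$. With the choice $\Gamma=\Gamma_{\lambda_*}$, it gives $\Lim(p_{k_*},L^+,c_0\mathcal W_{k_*})$. All subsequent steps preserve $\Lim$, so its use in (iii) above is justified. We end with $\Lim(1,L,cZ_1)$, where $Z_1$ is as in Theorem \ref{thm-limit}(i) and $m_t-vt-L(t)\to0$. Therefore
\begin{equation}\label{eq-final}
\E e^{-\langle\mathcal E_t,\varphi\rangle}=1-F_1(t,m_t-vt)\to\E e^{-cZ_1\Gamma_{\lambda_*}(\varphi)} .
\end{equation}
By Proposition \ref{prop-block}(i), this proves $\mathcal E_t\Rightarrow\mathcal E$, with $Z$ a constant multiple of $Z_1$.

Finally, $\Tail(1,L)$ with $\varphi\ge1_{[0,\infty)}$ gives $\mathbb P(\max\mathcal E_t\ge y)\lesssim e^{-\nu y}$ for large $t$. So no atoms escape to $+\infty$. As $\mathcal E$ is almost surely nonempty, the maximum converges jointly with the process.
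\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Part (i) has just been shown. For (ii), we may assume $\beta_d=\sigma_d=1$ by scaling. Then $\lambda_*=\varrho\ge\sqrt2$ and $v=\kappa_d(\varrho)/\varrho$. Since $q_{k_*}=d$, the functional \eqref{eq-Gamma} depends on $\varrho$ only, so we may identify it in any model with the same $\varrho$.

If $\varrho=\sqrt2$, take $d=1$. The map $x\mapsto\E e^{-x\mathsf Z_\infty}$ is injective. So \eqref{eq-final} and \eqref{eq-standard} show that $\Gamma_{\sqrt2}/\sqrt{2\pi}$ is the Laplace exponent of $\DPPP(\sqrt2C_\star e^{-\sqrt2x}\dif x,\mathfrak D^{\sqrt2})$.

If $\varrho>\sqrt2$, take $d=2$, $\sigma_1^2=\frac12$ and $\beta_1=1+\varrho^2/4$. Then $a_1=b_2=\varrho$ and the word is ${+}{-}$. This model lies in the anomalous spreading region. By \cite[Theorem 1.3]{BM21}, its particles of type $2$, centered at $vt$, converge to $\DPPP(c\,\mathcal W_1e^{-\varrho x}\dif x,\mathfrak D^\varrho)$. The same comparison proves (ii).

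In (iii) there is one block, whose word consists of $d$ zeros. Here $J$ and $\xi$ are independent, so $P_{1d}(y,s)=\frac{(\alpha s)^{d-1}}{(d-1)!}P_{dd}(y,s)$. Thus $\gamma=d-\frac52$ and $c_0=\frac{\alpha^{d-1}}{(d-1)!\sqrt{2\pi}}$. In \eqref{eq-final} we have $cZ_1=c_0\mathsf Z_\infty$, and $\Gamma_{\sqrt2}$ was identified above.
\end{proof}

The following lemma carries a limit from type $j+1$ to type $j$ when the shift does not change.

\begin{lemma}\label{lem-transfer}
Assume $\Lim(j+1,L,Z)$ and $\Tail(j,L)$. Suppose that, for some $\nu>0$, $W_r(\nu)\to0$ in $\mathbb P_j$-probability as $r\to\infty$, and that $\limsup_tF_j(t,L(t)+y_t)\le Ce^{-\nu y}$ whenever $y_t\to y$. Then $\Lim(j,L,\mathcal B_jZ)$ holds.
\end{lemma}

\begin{proof}
Let $y_t\to y$, and apply \eqref{eq-Poisson} at the point $L(t)+y_t$ with $r$ fixed. The integral in the exponent converges almost surely to
\[
I_r=\int_0^r\sum_{u\in N_s^j}\Psi_Z\big(\Gamma(\varphi)e^{-\lambda_*(y-Y_u(s))}\big)\dif s .
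\]
The lower limit of the product is at least $1-Ce^{-\nu y}W_r(\nu)$. Hence
\[
\limsup_{t\to\infty}\big|1-F_j(t,L(t)+y_t)-\E_je^{-\alpha_jI_r}\big|\le\E_j\min\{1,Ce^{-\nu y}W_r(\nu)\}.
\]
Letting $r\to\infty$ gives $F_j(t,L(t)+y_t)\to1-\E_je^{-\alpha_jI_\infty}$. By the exponential formula for Poisson processes, this limit is $\Psi_{\mathcal B_jZ}(\Gamma(\varphi)e^{-\lambda_*y})$. It tends to $0$ as $y\to\infty$, so $\mathcal B_jZ<\infty$ almost surely. Also $\mathcal B_jZ>0$, because a birth occurs almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-outside}]
Let $\nu\in(a_j,\underline b_j)$. Then $\E_jW_s(\nu)=e^{-\varepsilon s}$ for some $\varepsilon>0$, and $\nu<\underline b_{j+1}$. By \eqref{eq-Poisson} with $r=t$,
\[
F_j(t,y)\lesssim e^{-\nu y}\Big(e^{-\varepsilon t}+\int_0^te^{-\varepsilon s}e^{\nu L(t-s)}\dif s\Big)\lesssim e^{-\nu(y-L(t))}.
\]
This is $\Tail(j,L)$. Lemma \ref{lem-transfer} gives the second assertion.
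\end{proof}

\section{The last type of a block}\label{sec-last}

In this section and the next, we work in the setting of Proposition \ref{prop-block} and put $\omega=(\eta+1)_+$. By $\Tail(q+1,L)$, \eqref{eq-block} and $F_{q+1}\le1$,
\begin{equation}\label{eq-source}
h_{q+1}(t,y)\lesssim g(t)e^{-\varepsilon|y-L(t)|}.
\end{equation}
Inside the block $\E_jW_s(\lambda)\le1$, so \eqref{eq-Poisson} gives $\sup_yh_j(t,y)\lesssim1+\int_0^t\sup_yh_{j+1}(s,y)\dif s$. Hence
\begin{equation}\label{eq-crude}
h_j(t,y)\lesssim(1+t)^K\qquad(p\le j\le q+1).
\end{equation}
We first improve this to bounds that lose only logarithms.

\begin{lemma}\label{lem-rough}
For $p\le i\le q$, $0\le s\le t$ and $y\in\R$,
\begin{equation}\label{eq-rough}
h_i(s,y)\lessapprox(1+y_+)^K(1+s)^{\rho_{iq}+\omega-1}.
\end{equation}
Moreover, for all $s\ge0$ and $y\in\R$,
\begin{equation}\label{eq-rough-q}
h_q(s,y)\lesssim\log^K(e+s)\,\big(g(s)+(1+y_+)(1+s)^{\omega-3/2}\big).
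\end{equation}
\end{lemma}

\begin{proof}
If $y\le-R$, then $h_i(s,y)\le e^{-\lambda R}=O(t^{-\infty})$. For $y>-R$, apply \eqref{eq-FK} at time $s$, stopping when $\xi$ hits $-R$ or at time $s$. By \eqref{eq-A} and \eqref{eq-source}, the paths stopped at $-R$, and the part of the integral where $\xi>R$, contribute $O(t^{-\infty})$. The functions $h_j(0,\cdot)$ are bounded and, for large $t$, vanish above $R$. After a translation by $R+1$, we get
\begin{equation}\label{eq-Q}
h_i(s,y)\lesssim Q_i(s)+\int_0^sg(s-r)Q_i(r)\dif r+O(t^{-\infty}),
\end{equation}
where $Q_i(r)=\bE_{i,y+R+1}[A_r;\ \tau>r,\ 1\le\xi_r\le2R+1]$.

For every $j$ and every $x\in[1,2R+1]$, we have $\bE_{j,x}[A_\tau;J_\tau=q,\tau\le R^3]\ge c$. Indeed, with probability bounded below, $J_1=q$ and $\xi$ stays within $\frac12$ of $x$ up to time $1$. After that $A$ is constant, and since $\mu_q\le0$, Lemma \ref{lem-BM} shows that $\tau\le R^3$ with conditional probability $1-O(R^{-1/2})$. The Markov property at time $r$ now gives
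\[
Q_i(r)\lesssim\int_r^{r+R^3}P_{iq}(y+R+1,r')\dif r' .
\]
By \eqref{eq-P-upper}, $Q_i(r)\lessapprox(1+y_+)^K(1+r)^{\rho_{iq}-1}$. Also $g(r)\lessapprox(1+r)^{\omega-1}$ for $r\le t$. So \eqref{eq-Q} and \eqref{eq-conv} give \eqref{eq-rough}.

For $i=q$, \eqref{eq-hit} gives $\int_0^\infty Q_q(r)\dif r\lesssim R^3$ and $Q_q(r)\lessapprox(1+y_+)r^{-3/2}$. Take $s=t$ in \eqref{eq-Q}, and use the first bound for $r\le t/2$ and the second for $r>t/2$. This proves \eqref{eq-rough-q} for large times. For bounded times it follows from \eqref{eq-crude}.
\end{proof}

In the next two lemmas $\xi$ has parameters $(\sigma_q^2,\mu_q)$, so Lemma \ref{lem-BM} applies. The first lemma contains Proposition \ref{prop-block}(ii), but it does not require $p=q$.

\begin{lemma}\label{lem-stationary}
Let $\eta>-\frac32$. Then $\Tail(q,L)$ holds. If $\Lim(q+1,L,Z)$ holds, then so does $\Lim(q,L,\mathcal B_qZ)$, and there are $\varepsilon_1>0$ and $c_1>0$, not depending on $\varphi$, such that
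\begin{equation}\label{eq-flux}
\frac{h_q(t,L(t)+y)}{g(t)}\to c_1\Gamma(\varphi)^{\lambda/\lambda_*}\qquad\text{as }t,y\to\infty\text{ with }y\le t^{\varepsilon_1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\sqrt t$. For $s\le T$ and $x\ge0$, put
\[
\tilde h_t(s,x)=\frac{h_q(t-s,L(t)+x)}{g(t)},\qquad f_t(s,x)=\frac{(\alpha_qh_{q+1}-w_qh_q)(t-s,L(t)+x)}{g(t)} .
\]
By \eqref{eq-h} and It\^o's formula, for $y\ge0$,
\begin{equation}\label{eq-Ito}
\tilde h_t(0,y)=\bE_y[\tilde h_t(\tau,0);\tau\le T]+\bE_y\int_0^{\tau\wedge T}f_t(s,\xi_s)\dif s+\bE_y[\tilde h_t(T,\xi_T);\tau>T].
\end{equation}
The first term is at most $1$. The second is bounded above, because $f_t(s,x)\le Ce^{-\varepsilon x}$ by \eqref{eq-source}. By \eqref{eq-rough-q} and Lemma \ref{lem-BM}, the third is $\lessapprox y(t^{-1/4}+t^{\omega-\eta-3/2})$. Since $\omega-\eta-\frac32<0$, it is $\lesssim yt^{-2\varepsilon_1}$ for some $\varepsilon_1\in(0,\frac18)$. Thus, for large $t$ and all $y$,
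\begin{equation}\label{eq-Fq}
F_q(t,L(t)+y)\lesssim(1+y_+t^{-2\varepsilon_1})e^{-\lambda y}.
\end{equation}
With \eqref{eq-crude} for bounded $t$, this gives $\Tail(q,L)$.

Now assume $\Lim(q+1,L,Z)$. By \eqref{eq-Fq} and Lemma \ref{lem-BBM}(iii), Lemma \ref{lem-transfer} applies with $\nu=\lambda$ and gives $\Lim(q,L,\mathcal B_qZ)$. Let $V(y)$ be the limit of $F_q(t,L(t)+y)$. Uniformly in $s\le T$, we have $\tilde h_t(s,0)\to V(0)$, and for each $x$, $f_t(s,x)$ converges to some $f(x)$. By \eqref{eq-source} and \eqref{eq-Fq}, $|f_t(s,x)|\lesssim e^{-\varepsilon x}$. Also $\bP_y(\tau>T)\to0$ uniformly in $y\le t^{\varepsilon_1}$. So \eqref{eq-Ito}, Lemma \ref{lem-BM} and dominated convergence give
\[
\sup_{0\le y\le t^{\varepsilon_1}}\Big|\tilde h_t(0,y)-V(0)-\bE_y\int_0^\tau f(\xi_s)\dif s\Big|\to0 .
\]
Taking $y$ fixed shows that $V(0)+\bE_y\int_0^\tau f(\xi_s)\dif s=e^{\lambda y}V(y)$. By Lemma \ref{lem-BM}, this has a finite limit as $y\to\infty$, which is then the limit in \eqref{eq-flux}.

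The limit is positive. Indeed $w_q(t-s,L(t)+x)\le Ce^{-\lambda x/2}$ for $s\le T$. Stop \eqref{eq-FK} at level $L(t)$ or at time $T$, keep only the paths stopped at that level, and let $t\to\infty$. This gives
\[
e^{\lambda y}V(y)\ge V(0)\,\bE_y\exp\Big(-C\int_0^\tau e^{-\lambda\xi_s/2}\dif s\Big)\ge c .
\]
Finally, $V$ is the translate by $\lambda_*^{-1}\log\Gamma(\varphi)$ of a function that does not depend on $\varphi$. So the limit has the form $c_1\Gamma(\varphi)^{\lambda/\lambda_*}$.
\end{proof}

\begin{lemma}\label{lem-integrable}
Put $\Phi_S(y)=\int_0^Sh_q(s,y)\dif s$. If $\eta\le-1$, then for $y,S\ge0$,
\begin{equation}\label{eq-Phi}
\Phi_S(y)\lesssim\Phi_S(0)+1+\int_0^Sg(s)\dif s .
\end{equation}
If $\eta<-1$, then for $s,y\ge0$,
\begin{equation}\label{eq-decay}
h_q(s,y)\lesssim(1+y)(1+s)^{-1-\varepsilon},
\end{equation}
the limit \eqref{eq-Gamma} exists in $(0,\infty)$, and on $C_c^+(\R)$, $e^{-\Gamma_\lambda}$ is the Laplace functional of some $\DPPP(ce^{-\lambda x}\dif x,\mathfrak D)$.
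\end{lemma}

\begin{proof}
Let $f=\alpha_qh_{q+1}-w_qh_q$. Apply It\^o's formula to $r\mapsto h_q(s-r,\xi_r)$ up to $\tau\wedge s$, and integrate over $s\le S$:
\begin{equation}\label{eq-Phi-id}
\Phi_S(y)=\bE_y\Phi_{(S-\tau)_+}(0)+\bE_y\int_0^{\tau\wedge S}\Big(h_q(0,\xi_r)+\int_0^{S-r}f(s,\xi_r)\dif s\Big)\dif r .
\end{equation}
As $L$ is bounded above, \eqref{eq-source} gives $h_{q+1}(s,x)\lesssim g(s)e^{-\varepsilon x}$. So \eqref{eq-Phi} follows from Lemma \ref{lem-BM}.

Let $\eta<-1$. Then \eqref{eq-decay} follows from \eqref{eq-rough-q}. It implies that $w_q(s,x)\lesssim e^{-\lambda x/2}$ and $\int_0^\infty|f(s,x)|\dif s\lesssim e^{-\varepsilon x}$ for $x\ge0$. We may therefore let $S\to\infty$ in \eqref{eq-Phi-id}, and Lemma \ref{lem-BM} shows that $\Phi_\infty(y)$ has a limit $\Gamma_\lambda(\varphi)$, with
\begin{equation}\label{eq-Gamma-bound}
\Gamma_\lambda(\varphi)\le\Phi_\infty(0)+\frac2{\sigma_q^2}\int_0^\infty x\Big(h_q(0,x)+\alpha_q\int_0^\infty h_{q+1}(s,x)\dif s\Big)\dif x<\infty .
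\end{equation}
Stopping \eqref{eq-FK} at level $0$ and integrating in time gives
\[
\Phi_\infty(y)\ge\Phi_\infty(0)\,\bE_y\exp\Big(-C\int_0^\tau e^{-\lambda\xi_r/2}\dif r\Big)\ge c\,\Phi_\infty(0).
\]
This is positive, because $d\in\mathcal J$ and $\varphi\not\equiv0$.

Let $\Pi_y$ be the sum of the atoms of a Poisson process on nonzero point measures, with intensity
\[
e^{\lambda y}\int_0^\infty\mathbb P_q\Big(\sum_{i\in\mathcal J}\sum_{u\in N^i_s}\delta_{Y_u(s)-y}\in\cdot\Big)\dif s .
\]
Since $\Phi_\infty(y)<\infty$ for all $\varphi\in\mathcal T$, $\Pi_y$ is locally finite. Its Laplace functional is $e^{-\Phi_\infty(y)}$, which tends to $e^{-\Gamma_\lambda(\varphi)}$. By \eqref{eq-Gamma-bound} and dominated convergence, $\Gamma_\lambda(x\varphi)\to0$ as $x\downarrow0$. So $\Pi_y$ is tight as $y\to\infty$, and it converges to a point process with Laplace functional $e^{-\Gamma_\lambda}$.

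Replacing $\varphi$ by $\varphi(\cdot+x)$ replaces $F_q(s,y)$ by $F_q(s,y-x)$, and hence multiplies $\Gamma_\lambda$ by $e^{\lambda x}$. Lemma \ref{lem-stable} completes the proof.
\end{proof}

\section{The first type of a block}\label{sec-first}

In this section we assume the hypotheses of part (i) or part (iii) of Proposition \ref{prop-block}, and put $g^+=e^{\lambda L^+}$. The main step is to describe $h_p$ up to a small power of $t$ ahead of the front.

\begin{lemma}\label{lem-meso}
There are $\delta>0$ and $C_\varphi>0$ such that, as $t\to\infty$ and uniformly in $y\le t^\delta$:
\begin{enumerate}[(a)]
\item $h_{p+1}(t,y)\lesssim t^{-\delta}g^+(t)$;
\item if $\mu_p=0$, then $h_p(t,y)/g^+(t)=(C_\varphi+o(1))y_++O(\log^Kt)$;
\item if $\mu_p>0$, then $h_p(t,y)/g^+(t)=O(\log^Kt)$, and this ratio equals $C_\varphi+o(1)$ for $y\ge2R$.
\end{enumerate}
In case (i), $C_\varphi=c_0\Gamma_\lambda(\varphi)$. In case (iii), $C_\varphi=c_2\Gamma(\varphi)^{\lambda/\lambda_*}$, with $c_2$ not depending on $\varphi$.
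\end{lemma}

Before proving the lemma, we use it to finish the proof of Proposition \ref{prop-block}. The argument conditions on the early part of the process, as in Lalley and Sellke \cite{LS87}.

\begin{proof}[Proof of Proposition \ref{prop-block}(i) and (iii)]
Let $T=t^{\delta/2}$, let $\xi$ have parameters $(\sigma_p^2,\mu_p)$, and put
\[
\hat h(x)=h_p(t-T,L^+(t)+x)/g^+(t).
\]
We have $L^+(t)=O(\log t)$ and $g^+(t-T)\sim g^+(t)$. So (b) and (c) hold for $\hat h(x)$ in the range $x\le t^\delta/2$, with $3R$ in place of $2R$. Started below $R$, the process $\xi$ leaves this range before time $T$ with probability $O(t^{-\infty})$. By \eqref{eq-crude} and Lemma \ref{lem-BBM}(i), positions outside the range contribute $O(t^{-\infty})$ to all the expectations below.

Apply \eqref{eq-Poisson} with $j=p$ and $r=T$, at the point $L^+(t)+y$ with $y\le R$. By Lemma \ref{lem-BBM}(i) and (a), the integral in the exponent has expectation
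\begin{equation}\label{eq-early}
\frac{e^{-\lambda y}}{g^+(t)}\int_0^T\bE_yh_{p+1}(t-s,L^+(t)+\xi_s)\dif s\lesssim t^{-\delta/2}e^{-\lambda y}.
\end{equation}
The values of $F_p$ appearing in the product add up to
\[
\Sigma_t(y)=e^{-\lambda y}\sum_{u\in N_T^p}e^{\lambda Y_u(T)}\hat h(y-Y_u(T)).
\]

\textbf{Step 1: the tail.} Let $0\le y\le R$. If $\mu_p>0$, then $\xi_T\ge3R$ with probability $1-O(t^{-\infty})$. So by \eqref{eq-early} and (c),
\[
F_p(t,L^+(t)+y)\lesssim e^{-\lambda y}\big(1+\bE_y\hat h(\xi_T)\big)\lesssim e^{-\lambda y}.
\]
If $\mu_p=0$, we first remove the event in Lemma \ref{lem-BBM}(ii). Then (b) and Lemma \ref{lem-BM} give
\[
F_p(t,L^+(t)+y)\lesssim e^{-\lambda y}\big(1+\bE_y[\hat h(\xi_T);\tau>T]\big)\lesssim e^{-\lambda y}\Big(1+y+\frac{y\log^Kt}{\sqrt T}\Big)\lesssim(1+y)e^{-\lambda y}.
\]
For $y>R$, and for bounded $t$, \eqref{eq-crude} gives $F_p(t,L^+(t)+y)\lesssim(1+t)^Ke^{-\lambda y}\lesssim e^{-\nu y}$ for each $\nu<\lambda$. This proves $\Tail(p,L^+)$.

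\textbf{Step 2: the limit.} Let $y_t\to y$. If $\mu_p>0$, then
\[
\E_p\big|e^{\lambda y_t}\Sigma_t(y_t)-C_\varphi W_T(\lambda)\big|\le\bE_{y_t}|\hat h(\xi_T)-C_\varphi|\to0 .
\]
If $\mu_p=0$, then $\max_uY_u(T)\le y_t$ with probability tending to $1$, and so by (b),
\[
e^{\lambda y_t}\Sigma_t(y_t)=(C_\varphi+o(1))\sum_{u\in N_T^p}(y_t-Y_u(T))e^{\lambda Y_u(T)}+O(\log^Kt)\,W_T(\lambda)+o_{\mathbb P}(1).
\]
In both cases, Lemma \ref{lem-BBM}(iii) and (iv) show that $\Sigma_t(y_t)\to C_\varphi e^{-\lambda y}\mathcal W$ in probability. The largest term of this sum tends to $0$ in probability, by Step 1 and Lemma \ref{lem-BBM}(iv). So the product in \eqref{eq-Poisson} tends to $\exp(-C_\varphi e^{-\lambda y}\mathcal W)$. Together with \eqref{eq-early}, this gives
\[
F_p(t,L^+(t)+y_t)\to\Psi_{\mathcal W}(C_\varphi e^{-\lambda y}).
\]
With Lemma \ref{lem-integrable}, this proves (i). In case (iii), normalize $\mathsf S$ by $\E e^{-x\mathsf S}=\exp(-x^{\lambda/\lambda_*})$. The limit is then $\Psi_{Z'}(\Gamma(\varphi)e^{-\lambda_*y})$ with $Z'=(c_2\mathcal W)^{\lambda_*/\lambda}\mathsf S$.
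\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-meso}]
Choose $\delta<\frac18$ so small that the powers of $y$ in \eqref{eq-P-upper}, \eqref{eq-P-sharp} and \eqref{eq-rough} are $O(t^{1/8})$ for $y\le t^\delta$. If $p=q$, we also require $\delta<-\frac32-\eta$.

Let $1\le x\le t^\delta$. Apply \eqref{eq-FK} from $(p,R+x)$, stopping at level $R$ or at time $t$. Above level $R$, the initial data vanish, and the functions $w_j$ and $h_{q+1}$ are $O(t^{-\infty})$ up to time $t$, by \eqref{eq-crude} and \eqref{eq-source}. Hence
\begin{equation}\label{eq-decomp}
h_p(t,R+x)=(1+o(1))\sum_{j=p}^qI_j+O(t^{-\infty}),\qquad I_j=\int_0^tP_{pj}(x,t-s)h_j(s,R)\dif s .
\end{equation}
In case (i), \eqref{eq-decay} also gives
\begin{equation}\label{eq-mass}
\Phi_{\sqrt t}(R)=\Phi_\infty(R)+O(Rt^{-\varepsilon/2})\to\Gamma_\lambda(\varphi).
\end{equation}

\textbf{Step 1: a simple block.} Here we are in case (i), with $\mu_p=0$, $\eta<-\frac32$ and $g^+(t)\sim t^{-3/2}$. Part (a) follows from \eqref{eq-source}. By \eqref{eq-rough-q}, $h_q(t,y)\lessapprox(1+y_+)t^{-3/2}$, which gives (b) for $y\le R+1$.

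For $y=R+x$, we split $I_q$ into three parts. The range $s\ge t/2$ contributes $\lessapprox t^{-3/2}$, since $P_{qq}(x,\cdot)$ is a probability density. The range $\sqrt t\le s\le t/2$ contributes $o(xt^{-3/2})$, by \eqref{eq-hit} and \eqref{eq-decay}. The range $s\le\sqrt t$ contributes $(c_0\Gamma_\lambda(\varphi)+o(1))xt^{-3/2}$, by \eqref{eq-hit} and \eqref{eq-mass}. This proves (b).

\textbf{Step 2: error terms for a composite block.} Now $g^+(t)$ equals $t^{\rho+\omega-1}$ up to a power of $\log t$. So \eqref{eq-rough} and \eqref{eq-gap} give (a), and \eqref{eq-rough} gives (b) and (c) for $y\le R+1$.

Let $y=R+x$. For $p<j<q$, the bounds \eqref{eq-P-upper}, \eqref{eq-rough}, \eqref{eq-conv} and \eqref{eq-gap} give
\[
I_j\lessapprox t^{1/8}\,t^{\rho_{pj}+\rho_{jq}+\omega-1}\lessapprox t^{-3/8}g^+(t).
\]
For $j=p$, split the integral at $t/2$ and use \eqref{eq-hit} and \eqref{eq-rough}:
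\[
I_p\lessapprox\big(e^{-2\mu_px/\sigma_p^2}+xt^{-1/2}\big)g^+(t).
\]
Thus $I_p\lessapprox g^+(t)$, and $I_p=o(g^+(t))$ if $\mu_p>0$ and $x\ge R$. For $j=q$, the error term in \eqref{eq-P-sharp} contributes $\lessapprox t^{-3/8}g^+(t)$, again by \eqref{eq-rough} and \eqref{eq-conv}. Therefore
\[
I_q=c_0H(x)\,I+o(g^+(t)),\qquad I=\int_0^t(1+t-s)^{\rho-1}h_q(s,R)\dif s .
\]
In view of \eqref{eq-decomp}, it remains to show that $c_0I\sim C_\varphi g^+(t)$.

\textbf{Step 3: the main term.} In case (i), the range $s\ge\sqrt t$ contributes $O(Rt^{\rho-1-\varepsilon/2})$ to $I$, by \eqref{eq-decay}. So \eqref{eq-mass} gives $I\sim\Gamma_\lambda(\varphi)t^{\rho-1}$, as required.

In case (iii), let $S=R^{2/\varepsilon_1}$. For $S\le s\le t$, we have $R/2\le R-L(s)\le s^{\varepsilon_1}$. So by \eqref{eq-flux}, uniformly in this range,
\[
h_q(s,R)\sim c_1\Gamma(\varphi)^{\lambda/\lambda_*}g(s).
\]
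Moreover $\int_S^t(1+t-s)^{\rho-1}g(s)\dif s\sim c\,g^+(t)$, where $c=\int_0^1(1-r)^{\rho-1}r^\eta\dif r$ if $\eta>-1$, and $c=1$ if $\eta=-1$.

The range $s\le S$ contributes $O(t^{\rho-1}\Phi_S(R))$. If $\eta>-1$, this is $o(g^+(t))$, because $\Phi_S(R)\lessapprox1$ by \eqref{eq-crude}. If $\eta=-1$, then \eqref{eq-Phi} and \eqref{eq-rough-q} give $\Phi_S(R)\lesssim\log^KS=o(\log t)$, so the contribution is again $o(g^+(t))$.
\end{proof}

\section{Laplace transforms and the proof of Proposition \ref{prop-kernel}}\label{sec-kernel}

The Laplace transform of the first passage time of a Markov-modulated Brownian motion is known to be a matrix exponential \cite{Asmussen95,DIKM10}. In our case the matrix is triangular and can be computed recursively. We invert the transform on a Hankel contour, as in singularity analysis \cite{FO90}.

For $j\in[p,q]$ and $z\in\mathbb C\setminus(-\infty,0]$, put
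\[
r_j^\pm(z)=\sigma_j^{-2}\Big(\sqrt{\mu_j^2+2\sigma_j^2(\chi_j+z)}\mp\mu_j\Big).
\]
As $z\to0$, $r_j^\pm(z)=c_j^\pm z^{\se_j^\pm}(1+O(|z|))$ with $c_j^\pm>0$. Here $(\se_j^+,\se_j^-)$ equals $(1,0)$, $(\frac12,\frac12)$ or $(0,1)$ if $j$ carries the letter $+$, $0$ or $-$ respectively, and it equals $(0,0)$ if $\chi_j>0$. For $i<j$, let $\se_{ij}=\min\{\se_i^+,\se_j^-\}$, and define
\begin{equation}\label{eq-rho}
\rho_{jj}=0,\qquad\rho_{i,i+1}=\se_{i,i+1},\qquad\rho_{ij}=\se_{ij}+\max_{i<l<j}(\rho_{il}+\rho_{lj})\quad(j\ge i+2).
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem-order}
$\rho_{pq}$ equals the order $\rho$ of Definition \ref{def-order}.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-kernel}]
If $p<q$, then $\se_{pq}\ge\frac12$. So \eqref{eq-gap} follows from \eqref{eq-rho}.

\textbf{Step 1: the transform.} Define an upper triangular matrix $U=U(z)$ by $U_{jj}=-r_j^-$ and
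\begin{equation}\label{eq-U}
(r_i^++r_j^-)U_{ij}=\sum_{i<l<j}U_{il}U_{lj}+\frac{2\alpha_i}{\sigma_i^2}1_{\{j=i+1\}}\qquad(i<j).
\end{equation}
Since $r_i^+=r_i^--2\mu_i/\sigma_i^2$, these relations say that
\[
\tfrac12\sigma_i^2(U^2)_{ij}+\mu_iU_{ij}-(\chi_i+z)1_{\{j=i\}}+\alpha_i1_{\{j=i+1\}}=0 .
\]
Let $z>0$. The entries of $e^{yU}$ are bounded on $y\ge0$. By the last display, $e^{-zs}A_s(e^{\xi_sU})_{J_s,j}$ stopped at $\tau$ is a martingale. Letting $s\to\infty$ and using \eqref{eq-A}, we obtain
\[
\widehat P_{ij}(y,z):=\bE_{i,y}[A_\tau e^{-z\tau};\tau<\infty,J_\tau=j]=(e^{yU})_{ij}.
\]
Expanding in the off-diagonal part of $U$ gives
\begin{equation}\label{eq-Dyson}
\widehat P_{ij}(y,z)=\sum_{i=l_0<\dots<l_m=j}U_{l_0l_1}\cdots U_{l_{m-1}l_m}\int e^{-r_{l_0}^-y_0-\dots-r_{l_m}^-y_m}\dif y_1\cdots\dif y_m,
\end{equation}
where the integral is over $y_0,\dots,y_m\ge0$ with sum $y$.

\textbf{Step 2: bounds on a sector.} As $z\to0$ with $|\arg z|\le\frac{3\pi}4$, we have $r_i^++r_j^-=cz^{\se_{ij}}(1+O(|z|^{1/2}))$ with $c>0$. All exponents lie in $\frac12\mathbb Z$ and all leading coefficients are positive. So induction in \eqref{eq-U} gives
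\begin{equation}\label{eq-U-asymp}
U_{ij}(z)=c_{ij}z^{-\rho_{ij}}\big(1+O(|z|^{1/2})\big),\qquad c_{ij}>0\quad(i<j).
\end{equation}
Fix $z_0>0$ so small that, for $0<|z|\le z_0$ and $|\arg z|\le\frac{3\pi}4$, these expansions hold, no $r_i^++r_j^-$ vanishes, and $\operatorname{Re}r_j^-\ge-C|z|$.

If $\operatorname{Re}z\ge0$ and $z\ne0$, then $\operatorname{Re}r_j^\pm>0$. Also $r_j^\pm\sim\sqrt{2z}/\sigma_j$ at infinity. By compactness there is $\vartheta\in(0,\frac\pi4)$ such that, on the sector $\mathcal S=\{z\ne0:|\arg z|\le\frac\pi2+\vartheta\}$, we have $\operatorname{Re}r_j^\pm\ge c|z|^{1/2}$ whenever $|z|\ge z_0$. Thus \eqref{eq-Dyson} continues $\widehat P_{ij}$ analytically to $\mathcal S$, and for $y\ge1$,
\begin{equation}\label{eq-far}
|\widehat P_{ij}(y,z)|\lesssim y^de^{-c|z|^{1/2}}\qquad(z\in\mathcal S,\ |z|\ge z_0).
\end{equation}
By \eqref{eq-rho}, the exponents along any chain in \eqref{eq-Dyson} add up to at most $\rho_{ij}$. Hence, on all of $\mathcal S$,
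\begin{equation}\label{eq-near}
|\widehat P_{ij}(y,z)|\lesssim y^d|z|^{-\rho_{ij}}e^{C|z|y}.
\end{equation}
The exponential factor can be omitted when $\operatorname{Re}z>0$.

Let $(i,j)=(p,q)$ with $p<q$. By \eqref{eq-gap}, the exponents along a chain with $m\ge2$ add up to at most $\rho-\frac12$. For the chain with $m=1$, we use $r_p^-=2\mu_p/\sigma_p^2+O(|z|^{1/2})$ and $r_q^-=O(|z|^{1/2})$. Its integral is therefore $\int_0^ye^{-2\mu_px/\sigma_p^2}\dif x+O(y^2|z|^{1/2}e^{C|z|y})$ for $|z|\le z_0$. Together with \eqref{eq-U-asymp} and \eqref{eq-far}, this gives some $c>0$ such that, on $\mathcal S$,
\begin{equation}\label{eq-near-sharp}
\big|\widehat P_{pq}(y,z)-cH(y)z^{-\rho}\big|\lesssim y^d|z|^{1/2-\rho}e^{C|z|y}.
\end{equation}

\textbf{Step 3: inversion.} By \eqref{eq-far}, $\widehat P_{ij}(y,\cdot)$ is integrable on vertical lines in $\{\operatorname{Re}z>0\}$. So the density exists, and
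\[
P_{ij}(y,s)=\frac1{2\pi\mathrm i}\int e^{zs}\widehat P_{ij}(y,z)\dif z
\]
along any such line. By \eqref{eq-far} again, we may move the line to the contour $\mathcal C_s$ formed by the arc $\mathcal S\cap\{|z|=1/s\}$ and the two boundary rays of $\mathcal S$ beyond it.

Let $s\ge\max\{y^2,s_0\}$, with $s_0$ a large constant. On $\mathcal C_s$ we have $|e^{zs}|e^{C|z|y}\lesssim e^{-c|z|s}$, and $\int_{\mathcal C_s}|z|^{-x}e^{-c|z|s}|\mathrm dz|\lesssim s^{x-1}$ by scaling. By Hankel's formula, $\frac1{2\pi\mathrm i}\int_{\mathcal C_s}z^{-\rho}e^{zs}\dif z$ is a positive multiple of $s^{\rho-1}$ when $\rho>0$. So \eqref{eq-near} and \eqref{eq-near-sharp} give \eqref{eq-P-upper} and \eqref{eq-P-sharp}.

If $s<\max\{y^2,s_0\}$, we integrate on $\operatorname{Re}z=1/(1+s)$ and get $P_{ij}(y,s)\lesssim y^d(1+s)^{\rho_{ij}}$. Since $(1+s)^{3/2}\lesssim y^3$ in this range, both estimates hold with $K=d+3$.
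\end{proof}

\appendix
\section*{Appendix: Proof of Lemma \ref{lem-order}}

\begin{proof}
We may assume $p<q$. For $i<j$, let $\mathfrak G_{ij}$ be the bipartite graph with vertices $l^+$ $(i\le l<j)$ and $l^-$ $(i<l\le j)$, and with an edge $\{l^+,m^-\}$ of weight $\se_{lm}$ whenever $l<m$. We show that $\rho_{pq}$ and $\rho$ both equal the maximal weight $\mathsf w$ of a spanning tree of $\mathfrak G_{pq}$.

A spanning tree of $\mathfrak G_{il}$, a spanning tree of $\mathfrak G_{lj}$ and the edge $\{i^+,j^-\}$ together form a spanning tree of $\mathfrak G_{ij}$. So $\rho_{pq}\le\mathsf w$, by induction in \eqref{eq-rho}.

For the converse, we write $U_{ij}$ as an integral over a cone. The decomposition of this cone is a variant of the triangulation by trees in \cite{GGP97}. For $z>0$, let
\[
\mathcal I_{ij}=\int\exp\Big(-\sum_{l=i}^{j-1}\big[r_l^+(x_l-y_l)+r_{l+1}^-(x_l-y_{l+1})\big]\Big)\dif x_i\cdots\dif x_{j-1}\dif y_{i+1}\cdots\dif y_{j-1},
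\]
where $y_i=y_j=0$, $y_l\ge0$ and $x_l\ge\max\{y_l,y_{l+1}\}$. Then $\mathcal I_{i,i+1}=(r_i^++r_{i+1}^-)^{-1}$. For $j\ge i+2$, split the domain according to which of $y_{i+1},\dots,y_{j-1}$ is smallest, and subtract that variable from all the others. This gives
\[
(r_i^++r_j^-)\mathcal I_{ij}=\sum_{i<l<j}\mathcal I_{il}\mathcal I_{lj}.
\]
Comparing with \eqref{eq-U}, we get $U_{ij}=\mathcal I_{ij}\prod_{l=i}^{j-1}(2\alpha_l/\sigma_l^2)$.

Attach the rise $x_l-y_l$ to the vertex $l^+$ and the fall $x_{l-1}-y_l$ to the vertex $l^-$. This maps the domain of $\mathcal I_{pq}$ linearly and injectively onto a convex cone of dimension $2(q-p)-1$. The cone contains the indicator vector of every edge $\{l^+,m^-\}$: rise by $1$ at $l$, and fall by $1$ at $m$. The $2(q-p)-1$ edges of a spanning tree give linearly independent vectors. Restricting the integral to their nonnegative combinations yields
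\[
\mathcal I_{pq}\ge c\prod_{\{l^+,m^-\}\text{ in the tree}}(r_l^++r_m^-)^{-1}.
\]
Let $z\downarrow0$ and use \eqref{eq-U-asymp}, which relies only on \eqref{eq-rho} and \eqref{eq-U}. We obtain $\rho_{pq}\ge\mathsf w$.

It remains to compute $\mathsf w$. For $x\in\{\frac12,1\}$, keep only the edges of weight at least $x$. This subgraph has exactly $\mathsf n_x$ non-isolated vertices. They form a single component, because the first non-isolated $l^+$ is joined to every non-isolated $m^-$. So a spanning tree has at most $(\mathsf n_x-1)_+$ edges of weight at least $x$. Adding edges greedily in decreasing order of weight attains both bounds at once. Hence $\mathsf w=\frac12(\mathsf n_{1/2}-1)_++\frac12(\mathsf n_1-1)_+=\rho$.
\end{proof}

\end{document}
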